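\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\Om}{\Omega_{\cO_L|\cO_K}}
\newcommand{\sep}{^{\rm sep}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[K\"ahler differentials and Newton interpolation]{K\"ahler differentials of
extensions of valuation rings via Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky and Kuhlmann, partly with Rzepka, determined the K\"ahler differentials
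$\Om$ for Artin-Schreier extensions and Kummer extensions of prime degree of
arbitrary valued fields, treating each type of ramification separately. We give
one short argument for all types. For a unibranched Galois extension of prime
degree $q$, Newton interpolation presents $\cO_L\otimes_{\cO_K}\cO_L$ as a quotient
of a Rees algebra. This yields $\Om\cong J/J^q$, where $J$ is generated by the
elements $\sigma b-b$ with $b\in\cO_L$. All explicit formulas and vanishing criteria
follow. As an application, we reprove the characterizations of deeply ramified
fields by K\"ahler differentials.
\end{abstract}
\maketitle

\section{Introduction}

Our goal is a short proof of the principal result of Cutkosky and Kuhlmann in
\cite{CK}, which describes $\Om$ for Artin-Schreier extensions and Kummer
extensions of prime degree. We include the defect case, which they take from
their joint paper \cite{CKR} with Rzepka. Valuations may have any rank, and no
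field is assumed to be henselian. Notation is recalled in Section~\ref{sectnot}.

Take a Galois extension $\cE=(L|K,v)$ of prime degree $q$. Choose a generator
$\sigma$ of its Galois group and write $\Delta x:=\sigma x-x$. If $\cE$ is
unibranched, then we have the $\cO_L$-ideals
\[
J_\cE:=(\Delta b\mid b\in\cO_L)\qquad\mbox{and}\qquad
I_\cE:=(\Delta b/b\mid b\in L^\times);
\]
the latter is the {\bf ramification ideal}. If $vL\ne vK$, then $H_\cE$ denotes the
largest convex subgroup of $vL$ contained in $vK$. The coarsening of $v$ with value
group $vL/H_\cE$ has valuation ring $\cO_\cE$ and maximal ideal
$\cM_\cE=\{b\in L\mid vb>H_\cE\}$.

\begin{theorem}\label{MT}
Take a Galois extension $\cE=(L|K,v)$ of prime degree $q$. If $\cE$ is not
unibranched, then $\Om=0$. If it is unibranched, then
\[
\Om\>\cong\> J_\cE/J_\cE^{\,q}
\]
as $\cO_L$-modules. Here $J_\cE=I_\cE$ if $vL=vK$, and $J_\cE=I_\cE\cM_\cE$ otherwise.
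\end{theorem}

To make this explicit, call $x\in L^\times$ {\bf reduced} if $vx\notin vK$, or if
there is $c\in K$ such that $cx$ has value $0$ and a residue outside of $Kv$. We
write $e=(vL:vK)$ and $f=[Lv:Kv]$. In the Kummer case, $\zeta\in K$ is a primitive
$q$-th root of unity.

\begin{theorem}\label{MTexpl}
Assume that $\cE$ is a unibranched Artin-Schreier or Kummer extension of prime
degree $q$.
\sn
1) If $\cE$ has nontrivial defect, then $\Om\cong I_\cE/I_\cE^q$, and
$I_\cE=(\Delta\theta/(\theta-c)\mid c\in K)$ for every $\theta\in L\setminus K$. We have
$\Om=0$ if and only if the defect is independent, that is,
$I_\cE=\{b\in L\mid vb>H\}$ for a proper convex subgroup $H$ of $vL$ such that $vL/H$
has no smallest positive element.
\sn
2) If $\cE$ is defectless, then it has a generator of one of the following types:
\sn
{\rm (AS)} a reduced Artin-Schreier generator $\vartheta$;

\noindent
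{\rm (K1)} a reduced Kummer generator $\eta$;

\noindent
{\rm (K2)} a Kummer generator $\eta$ such that $\eta-1$ is reduced and of positive value.
\sn
Type {\rm (K2)} occurs only if $q=\chara Kv$, and then we set $\xi:=(\eta-1)/(\zeta-1)$.
Up to isomorphism, $\Om$ is given by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & I_\cE & \Om\mbox{ if } f=q & \Om\mbox{ if } e=q\\ \hline
{\rm (AS)} & (\vartheta^{-1}) & \cO_L/(\vartheta^{1-q}) &
\vartheta^{-1}\cM_\cE/(\vartheta^{-1}\cM_\cE)^q\\
{\rm (K1)} & (\zeta-1) & \cO_L/(q) & \cM_\cE/q\cM_\cE^q\\
{\rm (K2)} & (\xi^{-1}) & \cO_L/(\xi^{1-q}) & \xi^{-1}\cM_\cE/(\xi^{-1}\cM_\cE)^q
\end{array}
\]
If $f=q$, then $\Om=0$ if and only if $Lv|Kv$ is separable. If $e=q$, then $\Om=0$ if
and only if the type is {\rm (K1)}, $q\notin\cM_\cE$, and $\cM_\cE$ is a nonprincipal
$\cO_\cE$-ideal.
\end{theorem}

Together, these statements are \cite[Theorem~1.1]{CK} in the precise form given to
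it by \cite[Theorems~4.4--4.8]{CK} and \cite[Theorems~1.2 and~1.4]{CKR}. We prove
them in Sections~\ref{sectgen} and~\ref{sectcalc}, using only textbook facts.

The earlier proofs begin by constructing the $\cO_K$-algebra $\cO_L$, in a way that
depends on the ramification, and then compute a direct limit of differential
modules. For $e=q$, the construction in \cite{CK} splits into three subcases
according to the convex subgroups of $vL$. For defect extensions, \cite{CKR} uses
Kaplansky's lemmas and the purity of such extensions, which is derived from
results on approximation types and on henselizations. Novacoski and Spivakovsky
\cite{NS} treat pure extensions of any degree by key polynomials, with a separate
argument for the ramified case. See also \cite{Ku,No} for later accounts, and
\cite{Mae} for real valuations and MacLane-Vaqui\'e chains.

We compute $\cO_L\otimes_{\cO_K}\cO_L$ instead. The only ramification theory that
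enters the isomorphism $\Om\cong J_\cE/J_\cE^q$ is the finiteness of $e$. By the
pigeonhole principle, it provides $\theta\in L$ such that $J_\cE/\Delta\theta$ is generated by
elements of $K$. This controls all divided differences at the conjugates of
$\theta$, and these determine the tensor product.

Both the ideal $J_\cE$ and the divided differences have been used before. Kir\'aly
and L\"utkebohmert \cite{KL}, for normal local rings, and Thatte
\cite[Section~3]{Th1}, for valuation rings, use them to show that the extension of
rings is monogenic when this ideal is principal. Thatte \cite{Th1,Th2} also studies
defect extensions through unions of monogenic rings. What we add is the choice of
$\theta$ and the passage to the tensor product, which make the method work whether
or not $J_\cE$ is principal.

Sections~\ref{secttow} and~\ref{sectprf} are not needed for the theorems above. There
we apply them to reprove the other two main results of \cite{CK}. A nontrivially
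valued field $(K,v)$ is {\bf deeply ramified} if it satisfies:
\sn
{\bf (DRvg)} no quotient of two convex subgroups of $vK$ is isomorphic to $\mathbb Z$;
\sn
{\bf (DRvr)} if $\chara Kv=p>0$, then the Frobenius of $\cO_{\hat K}/p\cO_{\hat K}$ is onto,
where $\hat K$ is the completion.

\begin{theorem}[{Gabber and Ramero, \cite[6.6.12]{GR}}]\label{GRthm}
A nontrivially valued field $(K,v)$ is deeply ramified if and only if
$\Omega_{\cO_{K\sep}|\cO_K}=0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{CK}}]\label{GRthm+}
Take a nontrivially valued field $(K,v)$ with $\chara Kv=p>0$ which contains the
$p$-th roots of unity. It is deeply ramified if and only if $\Om=0$ for each of its
unibranched Galois extensions $L$ of degree $p$.
\end{theorem}

Our proofs of these two theorems need neither almost ring theory nor the results
of Kuhlmann and Rzepka \cite{KuRz} on which \cite{CK} relies.

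We close with two examples.

\begin{example}
Take $K=\mathbb C((t))$ and $L=K(s)$ with $s^3=t$. Then $J_\cE=(s)$ and
$\Om\cong\cO_L/(s^2)$. The module $J_\cE/\Delta\theta$ is generated by elements of $K$ for
$\theta=s$, but not for $\theta=s^2$. Accordingly, the integral $K$-multiples of $s^2$ do
not generate $\cO_L$, as observed in \cite{No}.
\end{example}

\begin{example}
Take a unibranched Artin-Schreier extension of a perfect field of characteristic
$p$. Since $\Delta b=(\Delta b^{1/p})^p$ for all $b\in\cO_L$, we have $J_\cE=J_\cE^p$ and hence
$\Om=0$, with or without defect.
\end{example}

\section{Preliminaries}

\subsection{Notation and standard facts}\label{sectnot}
We write $\cO_K$, $\cM_K$, $vK$ and $Kv$ for the valuation ring, its maximal ideal,
the value group and the residue field of $(K,v)$. An extension $(L|K,v)$ is
{\bf unibranched} if $v|_K$ has only one extension to $L$.

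Take a finite extension $(L|K,v)$, and let $\tO$ be the integral closure of $\cO_K$
in $L$. We use the following facts from \cite{En,ZS}. The extensions of $v|_K$ to $L$
correspond to the finitely many maximal ideals of $\tO$, and their valuation rings
are the localizations at these ideals. If $L|K$ is Galois, then they are conjugate.
So in a unibranched Galois extension, $\cO_L=\tO$ and all automorphisms preserve
values. We have $ef\le[L:K]$, and in the unibranched case the {\bf defect} $[L:K]/ef$
is an integer. Hence a unibranched extension of prime degree $q$ either has
nontrivial defect and $e=f=1$, or is defectless with $e=q$ or $f=q$.

Torsion free $\cO_K$-modules are flat, and $\cO_L$ is faithfully flat over $\cO_K$.
For the basic properties of K\"ahler differentials, see \cite[\S25]{Mat}.

\subsection{Ideals}
The $\cO_L$-submodules of $L$ form a chain. Hence if such a module $N$ is generated
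by a nonempty set $S$, then
\begin{equation}\label{pow}
N^k=\bigcup_{s\in S}s^k\cO_L\qquad(k\ge0).
\end{equation}
If $N$ is an ideal and $N=N^k$ holds for one $k\ge2$, then it holds for all $k\geq 1$.

\begin{lemma}\label{idem}
A nonzero proper ideal $N$ of $\cO_L$ satisfies $N=N^2$ if and only if
$N=\{b\mid vb>H\}$ for a proper convex subgroup $H$ such that $vL/H$ has no smallest
positive element. The latter condition on $H$ means that $N$ is nonprincipal over
the associated coarsening of $\cO_L$.
\end{lemma}
\begin{proof}
If $N=N^2$ and $ab\in N$, then $va+vb\ge 2vc$ for some $c\in N$, so $a\in N$ or $b\in N$.
Thus $N$ is prime, i.e., of the form $\{b\mid vb>H\}$. Such an ideal equals its square
exactly when every positive element of $vL/H$ is a sum of two positive elements.
\end{proof}

\subsection{Conjugates and differents}
Assume that $y\in\tO$ generates the separable extension $L|K$ of degree $n$. Let $h$
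be its minimal polynomial and $\delta(y):=h'(y)$ its different. Then
$\cO_K[y]\cong\cO_K[X]/(h)$, and by Euler's formulas (\cite[Chapter~V, \S11]{ZS}),
\begin{equation}\label{Euler}
\Tr\bigl(y^{n-1}/\delta(y)\bigr)=1\qquad\mbox{and}\qquad \delta(y)\tO\subseteq\cO_K[y].
\end{equation}

\begin{lemma}\label{etale}
If $v\delta(y)=0$, then $\cO_L$ is a localization of $\cO_K[y]$, and $\Om=0$.
\end{lemma}
\begin{proof}
By (\ref{Euler}), the localization of $\cO_K[y]$ at $\cM_L\cap\cO_K[y]$ contains $\tO$, so
it equals $\cO_L$. Further, $\Omega_{\cO_K[y]|\cO_K}\cong\cO_K[y]/(\delta(y))$.
\end{proof}

\begin{lemma}\label{conj}
Take a Galois extension $\cE=(L|K,v)$ of prime degree $q$.
\sn
1) If $\cE$ is unibranched, then $v(\sigma^ix-\sigma^jx)=v\Delta x$ for all $x\in L$ and
$i\not\equiv j\bmod q$.
\sn
2) Otherwise, there is $y\in\tO$ with $vy=0$ and $v\sigma^jy>0$ for $0<j<q$. In
particular, $v\delta(y)=0$.
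\end{lemma}
\begin{proof}
1): The difference is a sum of conjugates of $\Delta x$, which gives ``$\ge$''. Since
$\sigma^{i-j}$ also generates the Galois group, ``$\le$'' follows by symmetry.
\sn
2): As $q$ is prime, the valuations $v\circ\sigma^j$, $0\le j<q$, belong to distinct
maximal ideals of $\tO$. Apply the Chinese Remainder Theorem.
\end{proof}

\section{Generation of the tensor square}\label{sectgen}

In this section, $\cE$ is any unibranched Galois extension of prime degree $q$, and
$J:=J_\cE$.

\subsection{The choice of a generator}

\begin{lemma}\label{theta}
There is $\theta\in L\setminus K$ such that the $\cO_L$-module $U:=J/\Delta\theta\subseteq L$
is generated by $U\cap K^\times$. If $vL=vK$, then every $\theta\in L\setminus K$ has this
property.
\end{lemma}
\begin{proof}
Sort the nonzero generators $\Delta b$ of $J$ by the classes of their values in the
finite group $vL/vK$. This writes $J$ as a finite sum of ideals. As the ideals form
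a chain, the generators from a single class already generate $J$. Take $\theta$ such
that $v\Delta\theta$ lies in this class.
\end{proof}

Fix such $\theta$ and $U$. By (\ref{pow}), every element of $U^k$ has the form $a^kb$ with
$a\in U\cap K^\times$ and $b\in\cO_L$. Since $\Delta(a^kb)=a^k\Delta b$, we obtain
\begin{equation}\label{key}
\Delta(U^k)\subseteq U^kJ=U^{k+1}\Delta\theta\qquad(k\ge0).
\end{equation}

\subsection{Newton expansions}
For all $j,k\ge0$, set
\[
\theta_j:=\sigma^j\theta\qquad\mbox{and}\qquad P_k:=\prod_{0\le j<k}(X-\theta_j)\in L[X].
\]
Then $F:=P_q$ is the minimal polynomial of $\theta$, and $P_{q+k}=FP_k$. We identify
$L\otimes_KL$ with $L[X]/(F)$ via $z\otimes1\mapsto z$ and $1\otimes\theta\mapsto X$, and
we represent its elements by polynomials of degree $<q$. Thus $1\otimes b$ is the
polynomial $f_b\in K[X]$ with $f_b(\theta)=b$, and $f_b(\theta_j)=\sigma^jb$. By flatness,
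\[
C:=\cO_L\otimes_{\cO_K}\cO_L
\]
is a subring of $L[X]/(F)$. It is the $\cO_L$-module generated by the $f_b$ with
$b\in\cO_L$.

\begin{proposition}\label{tensor}
We have $C=\bigoplus_{0\le k<q}U^kP_k$.
\end{proposition}
\begin{proof}
Take $b\in\cO_L$ and write $f_b=\sum_{k<q}b_kP_k$. By Newton's interpolation formula,
$b_k$ is the divided difference $f_b[\theta_0,\ldots,\theta_k]$. As $f_b\in K[X]$, we have
$f_b[\theta_1,\ldots,\theta_{k+1}]=\sigma b_k$. So the recursion for divided differences
reads
\[
b_0=b,\qquad b_{k+1}=\frac{\Delta b_k}{\theta_{k+1}-\theta_0}\qquad(k+1<q).
\]
The denominator has value $v\Delta\theta$ by Lemma~\ref{conj}. Hence (\ref{key}) and
induction give $b_k\in U^k$. This proves ``$\subseteq$''.

For ``$\supseteq$'', fix $k<q$ and assume by descending induction that
$U^lP_l\subseteq C$ for $k<l<q$. Take $s\in U^k$. Then
$sP_k(\theta_k)\in U^k(\Delta\theta)^k=J^k$. By (\ref{pow}) and Lemma~\ref{conj}, there are
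$y,z\in\cO_L$ such that
\[
sP_k(\theta_k)=z\prod_{j<k}(\sigma^ky-\sigma^jy).
\]
The element $g:=z\prod_{j<k}(f_y-\sigma^jy)$ of $C$ vanishes at
$\theta_0,\ldots,\theta_{k-1}$ and agrees with $sP_k$ at $\theta_k$. By the first part,
$g-sP_k\in\bigoplus_{l<q}U^lP_l$. Since it vanishes at $\theta_0,\ldots,\theta_k$, its
components with $l\le k$ are zero. So it lies in $C$ by the induction hypothesis,
and therefore $sP_k\in C$.
\end{proof}

Now consider the Rees algebra
\[
R:=\bigoplus_{k\ge0}U^k(X-\theta)^k=\bigcup_{a\in U\cap K^\times}\cO_L[a(X-\theta)]
\subseteq L[X].
\]

\begin{corollary}\label{Rees}
Reduction modulo $F$ induces an isomorphism $R/U^qFR\cong C$.
\end{corollary}
\begin{proof}
Take $a\in U\cap K^\times$. As $a(\theta_j-\theta)\in J\subseteq\cO_L$, the polynomial $a^kP_k$
is monic of degree $k$ in $a(X-\theta)$, with coefficients in $\cO_L$. So the $a^kP_k$ form
an $\cO_L$-basis of $\cO_L[a(X-\theta)]$, and therefore $R=\bigoplus_{k\ge0}U^kP_k$. The
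summands with $k<q$ map isomorphically onto $C$. The others add up to $U^qFR$.
\end{proof}

\subsection{Generators of $\cO_L$}
The descriptions of $\cO_L$ as a union of simple extensions, which are the starting
point in \cite[Theorem~3.3]{CK} and \cite[Proposition~3.3]{CKR}, now come out as a
by-product. The proof of Theorem~\ref{MT} does not use them.

\begin{corollary}\label{gen}
For each $a\in U\cap K^\times$ there is $c\in K$ such that $x:=a(\theta-c)\in\cO_L$. The
ring $\cO_L$ is the directed union of the resulting rings $\cO_K[x]$.
\end{corollary}
\begin{proof}
Set $Q:=L/(\cO_L+K)$. In $\cO_L\otimes_{\cO_K}L=L\otimes_KL$, the element $1\otimes a\theta$ is
the sum of $aP_1\in\cO_L\otimes\cO_L$ and $a\theta\otimes1\in\cO_L\otimes K$. So its image in
$\cO_L\otimes Q$ is zero. By faithful flatness, $a\theta\in\cO_L+K$.

Given finitely many $b\in\cO_L$, choose $a$ such that their Newton coefficients
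satisfy $b_k\in a^k\cO_L$ for all $k$. With $Y:=a(X-c)$, we get
\[
f_b=\sum_{k<q}a^{-k}b_k\prod_{j<k}(Y-\sigma^jx)\in\cO_L[Y]\cap K[Y]=\cO_K[Y].
\]
So all of these $b$ lie in $\cO_K[x]$.
\end{proof}

\section{K\"ahler differentials in prime degree}\label{sectcalc}

If $\cE$ is not unibranched, then $\Om=0$ by Lemmas~\ref{conj} and~\ref{etale}. For
the rest of this section, we keep the assumptions and notation of
Section~\ref{sectgen}.

\subsection{The general formula}

\begin{proposition}\label{formula}
There is an isomorphism $\Om\cong J/J^q$ of $\cO_L$-modules which sends $db$ to the class
of $f_b'(\theta)\Delta\theta$. In particular, $\Om=0$ if and only if $J=J^2$.
\end{proposition}
\begin{proof}
We have $\Om=\mathfrak a/\mathfrak a^2$, where $\mathfrak a$ is the kernel of the
multiplication $C\to\cO_L$, and $db$ is the class of $1\otimes b-b\otimes1=f_b-b$. The
multiplication is evaluation at $\theta$, so the preimage of $\mathfrak a$ in $R$ is
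$R_+:=\bigoplus_{k\ge1}U^k(X-\theta)^k$. The map $g\mapsto g'(\theta)$ sends $R_+$ onto $U$ with
kernel $R_+^2$, and it sends $U^qFR$ onto $U^qF'(\theta)$. By Corollary~\ref{Rees},
\[
\Om\cong R_+/(R_+^2+U^qFR)\cong U/U^qF'(\theta).
\]
Since $vF'(\theta)=(q-1)v\Delta\theta$, multiplication by $\Delta\theta$ turns the right hand
side into $J/J^q$.
\end{proof}

\subsection{The ideal $J_\cE$}
Reduced elements exist exactly when $e=q$ or $f=q$. If $x$ is reduced, then the
values of $1,x,\ldots,x^{q-1}$ are distinct modulo $vK$, or after scaling $x$, their
residues are linearly independent over $Kv$. In either case,
\begin{equation}\label{valbas}
v\sum_{i<q}c_ix^i=\min_{i<q}vc_ix^i\qquad(c_i\in K),
\end{equation}
and every nonzero sum of this form with $c_0=0$ is again reduced.

\begin{lemma}\label{J}
1) If $vL=vK$, then $J=I_\cE$.
\sn
2) If $x$ is reduced, then $I_\cE=(\Delta x/x)$.
\sn
3) If $e=q$, then the $\cO_L$-ideal $\cM_\cE$ is generated by the nonzero $b\in\cO_L$ with
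$vb\notin vK$, and $J=I_\cE\cM_\cE$.
\end{lemma}
\begin{proof}
1): Clearly $J\subseteq I_\cE$. Conversely, write $b\in L^\times$ as $cu$ with $c\in K$ and
$vu=0$. Then $\Delta b/b=\Delta u/u\in J$.
\sn
2): Write $b=\sum c_ix^i$. Then $\Delta b=\sum c_ix^i\bigl((\sigma x/x)^i-1\bigr)$, which lies
in $b(\Delta x/x)\cO_L$ by (\ref{valbas}).
\sn
3): If the interval $[0,\gamma]$ of $vL$ lies in $vK$, then so does
$[0,2\gamma]=[0,\gamma]\cup(\gamma+[0,\gamma])$. Hence such $\gamma\ge0$ are precisely the
nonnegative elements of $H_\cE$, which gives the first assertion. Each of these
generators $b$ is reduced, so $bI_\cE=(\Delta b)\subseteq J$ by 2). Conversely, by
(\ref{valbas}) every element of $\cO_L$ is a sum of an element of $\cO_K$ and of such
generators. Thus $J\subseteq I_\cE\cM_\cE$.
\end{proof}

This completes the proof of Theorem~\ref{MT}.

\subsection{Artin-Schreier and Kummer extensions}

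\begin{proof}[Proof of Theorem~\ref{MTexpl}]
1): Here $J=I_\cE$, and Lemma~\ref{theta} allows every $\theta\in L\setminus K$. The ideal
$J$ is generated by the $a\Delta\theta$ with $a\in U\cap K^\times$. By Corollary~\ref{gen},
each of them is a multiple of some $\Delta\theta/(\theta-c)$, and the latter elements lie
in $I_\cE$ by definition. Since $\cO_L=\cO_K+\cM_L$, the ideal $J$ is proper. So the
vanishing criterion follows from Lemma~\ref{idem}.
\sn
2): By the remark following (\ref{valbas}), every element of $L\setminus K$ becomes
reduced after subtracting a suitable $c\in K$. Applied to an Artin-Schreier
generator, this gives type (AS). Take a Kummer generator $\eta$ and $c\in K$ such that
$\eta-c$ is reduced. If $v(\eta-c)\le vc$, then $\eta$ is reduced too. Otherwise, $\eta/c$
is of type (K2).

Part 2) of Lemma~\ref{J}, applied to $\vartheta$, $\eta$ and $\eta-1$ respectively, gives
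the first column of the table. For type (K2) it shows that
$v(\zeta-1)\ge v(\eta-1)>0$, so $q=\chara Kv$. The other columns follow from
Theorem~\ref{MT} and the equality $(q-1)v(\zeta-1)=vq$.

Assume that $f=q$, and take a reduced $x$ of value $0$. Then $J=(\Delta x)$, so $J=J^2$
if and only if $v\Delta x=0$, that is, $v\delta(x)=0$. The minimal polynomial of $x$
reduces to that of its residue. So this holds if and only if $Lv|Kv$ is separable.

Assume that $e=q$, and write $I_\cE=(t)$, so that $J=t\cM_\cE$. If $t\in\cM_\cE$, then $t^2$
lies in $J$ but not in $J^2\subseteq t^2\cM_\cE$, whence $\Om\ne0$. This happens for types
(AS) and (K2), where $vt\notin vK$. For type (K1) it happens exactly when
$q\in\cM_\cE$. If $t\notin\cM_\cE$, then $t$ is a unit of $\cO_\cE$. In this case
$J=\cM_\cE$, and Lemma~\ref{idem} applies.
\end{proof}

\section{Towers of Galois extensions}\label{secttow}

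Take a finite Galois extension $(M|K,v)$ with decomposition group $D$, inertia group
$T$ and inertia field $M_0$. Recall from \cite{En} that $T$ is solvable, $M|M_0$ is
unibranched, and $M_0v|Kv$ is Galois with group $D/T$. So there is a tower
\begin{equation}\label{tower}
K\subseteq M_0\subset M_1\subset\cdots\subset M_r=M
\end{equation}
in which each $M_{i+1}|M_i$ is a unibranched Galois extension of prime degree.

Choose $y\in M_0$, integral over $\cO_K$, whose residue is a nonzero generator of
$M_0v|Kv$ and whose value under every other extension of $v|_K$ to $M_0$ is positive.
Then
\begin{equation}\label{iny}
v(\tau y-y)=0\qquad\mbox{for all }\tau\in\Gal(M|K)\setminus T.
\end{equation}
Indeed, $\tau$ moves the residue of $y$ if $\tau\in D$, and $v\tau y>0$ if $\tau\notin D$.
Hence $M_0=K(y)$ and $v\delta(y)=0$, so Lemma~\ref{etale} applies to $M_0|K$.

The following is a special case of \cite[6.3.32]{GR}. The idea of the proof is that
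of \cite[Lemma~5.5]{CK}.

\begin{proposition}\label{exact}
Take valued fields $K\subseteq L\subseteq M$ with $M|L$ finite and Galois. Then the
sequence
\[
0\to\cO_M\otimes_{\cO_L}\Om\to\Omega_{\cO_M|\cO_K}\to\Omega_{\cO_M|\cO_L}\to0
\]
is exact. In particular, $\Om$ embeds in $\Omega_{\cO_M|\cO_K}$.
\end{proposition}
\begin{proof}
Only the injectivity needs a proof. By flatness, we may replace $M|L$ by a single
step of its tower (\ref{tower}). By Lemma~\ref{etale} and Corollary~\ref{gen}, $\cO_M$ is
then a localization of a directed union of domains $S=\cO_L[x]\cong\cO_L[X]/(h)$ with
$h'(x)\ne0$. The module $\Omega_{S|\cO_K}$ is the quotient of $(S\otimes\Om)\oplus S\,dX$ by a
submodule generated by one element $(\omega,h'(x)dX)$. This submodule meets the first
summand trivially, so $S\otimes\Om$ injects into $\Omega_{S|\cO_K}$. Injectivity is
preserved by direct limits and localization. The last assertion follows from
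faithful flatness.
\end{proof}

\section{Proof of Theorems~\ref{GRthm} and~\ref{GRthm+}}\label{sectprf}

Let $v$ be nontrivial, and set $p:=\chara Kv$. Condition (DRvg) says that all
archimedean components of $vK$ are dense. So it holds for a finite extension of $K$
if and only if it holds for $K$. It also implies that for each positive $\gamma$ in the
divisible hull of $vK$ there is $t\in K$ with $\gamma/2\le vt\le\gamma$.

If $p>0$, then we call a nonzero $\pi\in\cM_K$ a {\bf modulus} if $p\in\pi\cO_K$.
Condition (DRvr) holds if and only if every element of $\cO_K$ is a $p$-th power
modulo every modulus. For $\chara K=0$, this is because
$\cO_{\hat K}/p\cO_{\hat K}=\cO_K/p\cO_K$. For $\chara K=p$, both conditions say that the $p$-th
powers are dense in $\cO_K$. Every modulus of a finite extension divides a modulus of
$K$.

\subsection{Approximation by traces}
The use of traces in the next lemma goes back to Tate \cite{Ta}; see also \cite{CG}.

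\begin{lemma}\label{approx}
Take a Galois extension $\cE=(L|K,v)$ of prime degree $q$ with $\Om=0$. Take
$x\in\tO\setminus K$, and set $\gamma:=\min_jv(x-\sigma^jx)$. For each $n\ge1$ there is
$c\in\cO_K$ with $v(x-c)\ge(1-1/n)\gamma$.
\end{lemma}
\begin{proof}
It suffices to find $w\in L$ of trace $1$ whose conjugates all have value
$\ge-\gamma/n$. Then $c:=\Tr(xw)$ satisfies $x-c=\sum_j(x-\sigma^jx)\sigma^jw$.

If $\cE$ is not unibranched, take $w=y/\Tr y$ with $y$ as in Lemma~\ref{conj}.
Otherwise, $\Delta x\in J_\cE=J_\cE^{n(q-1)}$, so there is $y\in\cO_L$ with
$n(q-1)v\Delta y\le\gamma$. By (\ref{Euler}), we can take $w=y^{q-1}/\delta(y)$.
\end{proof}

\subsection{Extensions of deeply ramified fields}

\begin{proposition}\label{drvan}
If $(K,v)$ is deeply ramified, then $\Om=0$ for every unibranched Galois extension
$\cE=(L|K,v)$ of prime degree $q$.
\end{proposition}
\begin{proof}
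We show that $J_\cE=J_\cE^2$. We may assume that $J_\cE\ne\cO_L$. Take
$x\in\cO_L\setminus\cO_K$, so that $\gamma:=v\Delta x>0$. We claim that $v(x-c)\ge\gamma/(2q)$ for
some $c\in K$.

If $vq\le\gamma/2$, take $c=\Tr(x)/q$. Otherwise, $q=p$ and there is a modulus $\pi$ with
$v\pi\ge\gamma/2$. Choose $c\in\cO_K$ such that $c^p$ is congruent to the norm $N(x)$ modulo
$\pi$. Then $(x-c)^p\equiv x^p-N(x)\equiv0$ modulo $(\pi,\Delta x)$, which proves the claim.

By (DRvg), there is $t\in K$ with $\gamma/(4q)\le vt\le\gamma/(2q)$. Then $x_1:=(x-c)/t$ lies
in $\cO_L$ and satisfies $v\Delta x_1\le(1-1/(4q))\gamma$. After finitely many repetitions
we reach $x_m\in\cO_L$ with $v\Delta x_m\le\gamma/2$. Thus $\Delta x\in J_\cE^2$.
\end{proof}

The next result is a special case of \cite[6.6.16]{GR} and of
\cite[Theorem~1.5]{KuRz}.

\begin{proposition}\label{up}
If $(K,v)$ is deeply ramified, then so is every field in the tower (\ref{tower}).
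\end{proposition}
\begin{proof}
By induction, it suffices to treat one step of the tower, which we denote by $L|K$.
Only (DRvr) needs a proof, so let $p>0$. Take a modulus $\pi$ of $K$, and let $S$ be
the subring of $\cO_L$ consisting of the $p$-th powers modulo $\pi$. It contains
$\cO_K$, and it contains $s^{-1}$ whenever $s\in S$ and $vs=0$. We have to show that
$S=\cO_L$.

If $L$ is the inertia field, then (\ref{iny}) also holds for $y^p$ in place of $y$. By
Lemma~\ref{etale}, $\cO_L$ is a localization of $\cO_K[y^p]\subseteq S$, so $S=\cO_L$.

Now let $L|K$ be unibranched and Galois of prime degree $q$. Then $J:=J_\cE$ equals
all of its positive powers by Proposition~\ref{drvan}. For $b\in\cO_L\setminus\cO_K$,
Lemma~\ref{approx} gives $c\in\cO_K$ with $(b-c)^2\in(\Delta b)\subseteq J^2$, whence
$b-c\in J$. So $\cO_L=\cO_K+J$, and it remains to show that $J\subseteq S$.

Take $u\in J$; we may assume that $vu<v\pi$. There is $y\in\cO_L$ with
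$p(q-1)v\Delta y\le vu<vp$. As $\Delta(y^p)\equiv(\Delta y)^p$ modulo $p$, it follows that
$v\Delta(y^p)=pv\Delta y$. Hence $y^p\notin K$ and $v\delta(y^p)\le vu$. Now (\ref{Euler}) shows
that $u\in\cO_K[y^p]\subseteq S$.
\end{proof}

\subsection{The converse}
As in \cite{CK}, we test with Artin-Schreier and Kummer extensions and adjoin a root
of unity. Set $\ell:=p$ if $p>0$, and $\ell:=2$ otherwise.

\begin{proposition}\label{conv}
Assume that $K$ contains the $\ell$-th roots of unity and that $\Om=0$ for all
unibranched Galois extensions $(L|K,v)$ of degree $\ell$. Then $(K,v)$ is deeply ramified.
\end{proposition}
\begin{proof}
For $a\in\cO_K$, and a modulus $\pi$ if $p>0$, let $x$ be a root of
\[
X^\ell-a\quad\mbox{if }\chara K=0,\qquad X^p-\pi^{p-1}X-a\quad\mbox{if }\chara K=p>0.
\]
Then $x$ is integral over $\cO_K$. Either $x\in K$, or $L:=K(x)$ is a Kummer or
Artin-Schreier extension of degree $\ell$. In the latter case $\Om=0$, by our assumption
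or by Theorem~\ref{MT}.

To prove (DRvr), let $p>0$. We have $a\equiv x^p$ modulo $\pi$, so we may assume that
$x\notin K$. The differences of the conjugates of $x$ have values $\ge v\pi/(p-1)$.
Lemma~\ref{approx} with $n=p$ gives $c\in\cO_K$ with $pv(x-c)\ge v\pi$. Hence $a\equiv c^p$
modulo $\pi$.

Suppose that (DRvg) fails. Then there are a convex subgroup $\Gamma$ of $vK$ and
$a\in\cM_K$ such that the class of $va$ is the smallest positive element of
$vK/\Gamma$. Use this $a$, with $\pi=a$ if $\chara K>0$. Then $\ell vx=va\notin\ell vK$, so
$\cE=(L|K,v)$ has $e=\ell$.

If $b\in\cO_L$ is nonzero with $vb\notin vK$, then $\ell vb\in iva+\ell vK$ for some $i$ prime to
$\ell$. So the class of $\ell vb$ in $vK/\Gamma$ is nonzero, hence positive. Therefore
$2\ell vb>va$, that is, $2vb>vx$. By part 3) of Lemma~\ref{J},
$x\in\cM_\cE\setminus\cM_\cE^2$. Now Lemma~\ref{idem} and Theorem~\ref{MTexpl} give $\Om\ne0$, a
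contradiction.
\end{proof}

Propositions~\ref{drvan} and~\ref{conv} prove Theorem~\ref{GRthm+}.

\begin{proof}[Proof of Theorem~\ref{GRthm}]
Assume that $(K,v)$ is deeply ramified, and take a finite Galois extension $M|K$. By
Lemma~\ref{etale} and Propositions~\ref{drvan} and~\ref{up}, the differentials of every
step of (\ref{tower}) vanish. So $\Omega_{\cO_M|\cO_K}=0$, and passing to the direct limit
gives $\Omega_{\cO_{K\sep}|\cO_K}=0$.

Conversely, assume that this module is zero. Let $K'$ be obtained from $K$ by
adjoining the $\ell$-th roots of unity. Then also $\Omega_{\cO_{K\sep}|\cO_{K'}}=0$. For each
finite Galois extension $L|K'$, Proposition~\ref{exact} and a direct limit show that
$\Omega_{\cO_L|\cO_{K'}}$ embeds in this module. So $K'$ is deeply ramified by
Proposition~\ref{conv}, and $K$ satisfies (DRvg).

It remains to descend (DRvr) when $K'\ne K$. Then $\chara K=0$, $p>0$, and $m:=[K':K]$
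divides $p-1$. Let $\tO$ be the integral closure of $\cO_K$ in $K'$. The localizations of
$\tO/p\tO$ at its maximal ideals are all isomorphic to $\cO_{K'}/p\cO_{K'}$. Since
surjectivity of the Frobenius is a local property, it holds for $\tO/p\tO$. Given
$a\in\cO_K$, choose $b\in\tO$ with $b^p\equiv a$ modulo $p$. Then $c:=\Tr(b)/m\in\cO_K$
satisfies $c^p\equiv\Tr(b^p)/m^p\equiv a$ modulo $p\tO$. As $p\tO\cap K=p\cO_K$, this proves
(DRvr).
\end{proof}

\end{document}
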